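# Round-Competitive Algorithms for All Linear 0/1 Optimization Problems with Parallel Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** In explorable uncertainty, weights are given as intervals and can be revealed by queries. We study the model in which $k$ queries are made per round, and an algorithm is compared with the number $\mathrm{opt}_k$ of rounds that suffices in hindsight. We give one algorithm for every problem of choosing a minimum-weight set from a given family, and more generally for every monotone selection rule. Let $\rho$ be the largest number of uncertain elements that can enter or leave the solution when one weight changes. The algorithm is deterministic and uses at most $\rho\cdot\mathrm{opt}_k+O(\rho\lg k+\rho^2)$ rounds, whatever the size of the instance. The factor $\rho$ is already necessary for sequential queries. An additive term $\Omega(\rho\lg k/\lg\rho)$ is also necessary in general. For large $k$, we place the round-competitive ratio between $\Omega(\rho\lg k/\lg(\rho\lg k))$ and $O(\rho\lg k)$. Finally, we extend the upper bound, with a larger dependence on $\rho$, to any collection of problems that share uncertain elements.

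## 1 Introduction

Suppose that we need a cheapest spanning tree, path or matching, but know only an interval for each weight. A query reveals one weight. The aim in **explorable uncertainty** is to prove some solution optimal with few queries. An algorithm is **$\alpha$-query-competitive** if it makes at most $\alpha$ times as many queries as the smallest such proof.

When queries are slow, one would like to make many at once. Erlebach, Hoffmann and de Lima [7] introduced a model with $k$ queries per **round**. An algorithm is **$\alpha$-round-competitive** if it uses at most $\alpha\cdot\mathrm{opt}_k$ rounds, where $\mathrm{opt}_k$ is the number of rounds needed to ask the queries of a smallest proof.

They also identified the main obstacle. Sequential algorithms work by querying **witness sets**, which are sets that meet every proof. The next witness set depends on the answers to the previous one, so it is unclear how to fill a round. They overcame this separately for minima, selection and sorting. They left open minimum spanning trees, selection in several sets, and identifying the minimum elements of several sets without their values.

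For arbitrary computational problems the obstacle cannot be overcome. If each element hides the name of the next one and we must follow $k$ such pointers, then there is a $1$-query-competitive algorithm. Yet $k$ rounds are needed, while $\mathrm{opt}_k=1$. This paper asks whether an optimization problem can behave like this, with a small query-competitive ratio and a round-competitive ratio polynomial in $k$. We show that no linear 0/1 optimization problem does.

**Our contribution.** The **sensitivity** $\rho$ of an instance is the largest number of uncertain elements that can enter or leave the solution when one weight moves within its interval. We prove the following.

* One deterministic algorithm solves every instance in at most
$$\rho\cdot\mathrm{opt}_k+4\rho\ln k+O(\rho^2)$$
rounds (Theorem 4.2). It needs only a solver for exact weights, and it does not need to know $\rho$. A variant is $\rho(6+3\ln k)$-round-competitive (Theorem 4.4).
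* For every family of feasible sets, the largest sensitivity of its instances is a lower bound on the query-competitive ratio (Theorem 6.1). Thus every such problem attains its optimal sequential ratio in the parallel model, up to an additive term that does not depend on the instance size.
* For $k\ge\rho^{c}$, where $c$ is a constant, shortest paths require an additive term $\Omega(\rho\lg k/\lg\rho)$ and a round-competitive ratio $\Omega(\rho\lg k/\lg(\rho\lg k))$ (Theorem 6.2).
* Any collection of problems of sensitivity at most $\rho$ on shared elements, of total size $n$, can be solved in $\rho^{O(1)}(\mathrm{opt}_k+\lg n)$ rounds (Theorem 5.1). This covers the two problems on several sets left open in [7].

For example, spanning trees and matroid bases have $\rho\le2$, and the first bound becomes $2\cdot\mathrm{opt}_k+8\ln k+19$. If every feasible set has at most $d$ uncertain elements, then $\rho\le 2d$. For perfect matchings, $\rho$ is at most the length of a longest cycle.

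The algorithm fixes a reference solution and keeps it even after it has been refuted. To fill a round, it assumes that all pending queries will support the reference, and collects the elements on which the reference can still be challenged. We show that these queries are as efficient as sequential ones, unless the round deals with about a $1/\rho$ fraction of the remaining errors in the reference.

**Literature overview.** The study of queries on intervals began with Kahan [9], and witness sets are due to Bruce et al. [2]. The optimal deterministic query-competitive ratio is $2$ for spanning trees [6] and for matroid bases [5]. Erlebach, Hoffmann and Kammer [5] also find a cheapest set among sets of size at most $d$ with $d\cdot\mathrm{opt}_1+d$ sequential queries. For randomized spanning tree algorithms see [11, 8]. Merino and Soto [13] treat matroids non-adaptively, and Diwan et al. [4] treat their verification. Meißner [12] limits the number of batches and leaves their size free.

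The closest work is [7]. It finds the minimum values of $m$ overlapping sets in $(2+\varepsilon)\mathrm{opt}_k+O(\varepsilon^{-1}\lg m)$ rounds. For disjoint sets it proves lower bounds of $\Omega(\lg k)$ on the additive term and $\Omega(\lg k/\lg\lg k)$ on the ratio. Our adversary in Theorem 6.2 builds on theirs.

Three further ingredients have precedents. Re-solving with all weights pushed against a given solution, and examining the symmetric difference, is the basic step of the bandit algorithm of Chen et al. [3], whose width parameter is similar to $\rho$. Our monotonicity condition is a form of Maskin's [10]. The charges in Section 4.2 follow the local-ratio idea [1] and resemble the budgets in [7].

**Organization of the paper.** Section 2 defines the model, and Section 3 proves the inequalities behind all our upper bounds. Section 4 treats a single problem and Section 5 overlapping problems. Section 6 contains the lower bounds, and Section 7 lists what remains open.

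## 2 Preliminaries and Definitions

Let $E$ be a finite set. Each $e\in E$ has a totally ordered domain $I_e$ with a least and a greatest value; open intervals are handled below. The element is **trivial** if $|I_e|=1$. A **vector** is a member of $\prod_e I_e$, and a **rule** $f$ assigns a subset of $E$ to each vector. For $x,y\subseteq E$, let $\operatorname{dist}(x,y)$ be the number of non-trivial elements in the symmetric difference $x\triangle y$.

For a set $x\subseteq E$, we call smaller values **better for $x$** at elements of $x$, and larger values better for $x$ at all other elements.

**Definition 2.1.** A rule $f$ is **monotone** if $f(v')=f(v)$ whenever $v'$ is at least as good for $f(v)$ as $v$ at every element. Its **sensitivity** is the least positive integer $\rho$ such that $\operatorname{dist}(f(v),f(v'))\le\rho$ whenever $v$ and $v'$ differ in one coordinate.

An algorithm knows $f$ and the domains. It must determine $z=f(w)$ for a hidden vector $w$, and querying $e$ reveals $w_e$. A set $Q$ is a **feasible query set** if $f(v)=z$ for all vectors $v$ that agree with $w$ on $Q$. Let $\mathrm{opt}_1$ be the least size of such a set, and let $\mathrm{opt}_k=\lceil\mathrm{opt}_1/k\rceil$. We write $\mathrm{ALG}_k$ for the number of rounds an algorithm uses. All algorithms are deterministic, and $\lg$ is the binary logarithm.

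At any time, $N$ denotes the set of non-trivial elements not yet queried. A vector is **consistent** if it agrees with $w$ outside $N$. The output of $f$ on a consistent vector is a **candidate**. The instance is solved when $z$ is the only candidate.

Our main example is linear optimization over a family $\mathcal X\subseteq2^E$ with at least two members. Here $f(v)$ is a member of minimum weight, with ties broken lexicographically. Let $\rho(\mathcal X)$ be the maximum of $|x\triangle y|$ over pairs $x,y\in\mathcal X$ that are adjacent vertices of the convex hull of $\mathcal X$ in $\mathbb R^E$. Adjacent matroid bases differ in two elements, and adjacent perfect matchings differ in one cycle [14].

**Proposition 2.2.** *This rule is monotone and has sensitivity at most $\rho(\mathcal X)$. If all intervals are open or trivial, then a set of queries proves some solution optimal if and only if it determines $f(w)$.*

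*Proof.* Making weights better for $f(v)$ keeps $f(v)$ optimal and creates no new optimal solution. Hence $f$ is monotone.

Let $v,v'$ differ only at $e$, with $f(v)\ne f(v')$. By monotonicity, exactly one of these two sets contains $e$. Apply a small perturbation that implements the tie-breaking for both vectors. Then one set is the unique best set containing $e$, and the other is the unique best set avoiding $e$. At the weight of $e$ where they tie, they are the only optima, so they are adjacent.

Finally, suppose that $x$ is optimal for all consistent vectors and $y$ is optimal for one of them. Their weight difference is affine, is non-negative on a relatively open box, and vanishes at a point of the box. So it vanishes everywhere. The set of optimal solutions is therefore the same for all consistent vectors, and so is the output of $f$. The converse is immediate. ∎

To an open interval $(L_e,U_e)$ we adjoin the formal values $L_e+\eta$ and $U_e-\eta$, and evaluate $f$ in the limit $\eta\downarrow0$. Monotonicity, sensitivity and feasibility are conditions on pairs of vectors. They are unchanged by this step, since for any given pair we can substitute a sufficiently small real $\eta$. So the usual model with open intervals is a special case of ours.

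## 3 Layers

Fix a monotone rule of sensitivity $\rho$ and a feasible query set $Q$. We first show that only a particular kind of coordinate can account for the distance between two outputs.

**Lemma 3.1.** *Let $y=f(v)$ and $y'=f(v')$. Let $C$ be the set of elements $e\in y\triangle y'$ at which $v_e$ is strictly better for $y$ than $v'_e$. Then $\operatorname{dist}(y,y')\le\rho|C|$, and $y=y'$ if $C=\emptyset$.*

*Proof.* For $e\notin y\triangle y'$, replace both $v_e$ and $v'_e$ by whichever is better for $y$, and hence for $y'$. For $e\in(y\triangle y')\setminus C$, replace $v_e$ by $v'_e$. By monotonicity, neither output changes. The vectors now differ only on $C$, and we can pass from one to the other one coordinate at a time. ∎

For a **reference** set $x\subseteq E$, let $\Delta$ be the set of non-trivial elements of $x\triangle z$. These are the errors of the reference.

**Lemma 3.2.** *If $x=f(v)$ for some vector $v$, then $|\Delta|\le\rho|Q\cap\Delta|$.*

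*Proof.* Let $v'$ agree with $w$ on $Q$ and with $v$ elsewhere. Then $f(v')=z$, and in Lemma 3.1 we have $C\subseteq Q\cap\Delta$. ∎

**Definition 3.3.** For $Z\subseteq N$, let $p(x,Z)$ be the consistent vector that takes the best value for $x$ on $Z$ and the worst value for $x$ on $N\setminus Z$. The **layer** of $x$ after $Z$ is
$$Y_x(Z)=\bigl(f(p(x,Z))\triangle x\bigr)\cap(N\setminus Z).$$

In our algorithms, $Z$ consists of queries that have been chosen but not yet answered.

For an example, consider spanning trees in a graph formed by a path $g_1,\dots,g_n$ and edges $g'_1,\dots,g'_n$ that each join the two ends of the path. Let $g_i$ have interval $(0,3n-i)$, let $g'_i$ have interval $(i,3n)$, and let $x$ be the path. Successive layers are $\{g_1,g'_1\},\{g_2,g'_2\},\dots$. If $x$ is optimal, each of them meets $Q$. If instead $w_{g_1}>3n-2$ and $w_{g'_1}<2$, then every layer after the first is wasted. In that case, however, the first layer contains all errors of $x$. The next lemma expresses this trade-off in general.

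**Lemma 3.4.** *Let $y=f(p(x,Z))$, $Y=Y_x(Z)$, $q=|(Q\cap Y)\setminus\Delta|$ and $h=|Q\cap\Delta\cap Z|$. Then $\operatorname{dist}(y,z)\le\rho(q+h)$, and*
$$|Y\setminus\Delta|+|(\Delta\cap N)\setminus(Z\cup Y)|\le\rho q+(\rho-1)h.\tag{1}$$

*Proof.* Let $v=p(x,Z)$. Let $v'$ agree with $w$ on $Q$ and with $v$ elsewhere, so that $f(v')=z$. The set $C$ of Lemma 3.1 lies in $Q\cap N$. Consider $e\in C$.

* If $e\notin Z$, then $v_e$ is worst for $x$ but not worst for $y$. So $y$ differs from $x$ at $e$, and $z$ agrees with $x$. Thus $e\in(Q\cap Y)\setminus\Delta$.
* If $e\in Z$, then $v_e$ is best for $x$ and not worst for $y$. So $y$ agrees with $x$ at $e$, and $z$ does not. Thus $e\in Q\cap\Delta\cap Z$.

Hence $\operatorname{dist}(y,z)\le\rho(q+|C\cap Z|)$ and $|C\cap Z|\le h$. The sets $Y\setminus\Delta$, $(\Delta\cap N)\setminus(Z\cup Y)$ and $C\cap Z$ are disjoint subsets of $(y\triangle z)\cap N$. Subtracting $|C\cap Z|$ gives (1). ∎

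We call $\operatorname{ex}(Y)=|Y\setminus\Delta|-\rho|(Q\cap Y)\setminus\Delta|$ the **excess** of a layer. The remaining two lemmas describe what a small or empty layer tells us.

**Lemma 3.5.** *For every candidate $u$,*
$$|(u\triangle x)\cap(N\setminus Z)|\le|Y_x(Z)|+\Bigl(1-\frac1\rho\Bigr)|(u\triangle x)\cap N|.$$
*In particular, $|(u\triangle x)\cap N|\le\rho|Y_x(\emptyset)|$, and the instance is solved if $Y_x(\emptyset)=\emptyset$.*

*Proof.* Put $A=(u\triangle x)\cap N$ and $Y=Y_x(Z)$. Apply (1) with $Q=E$, letting a consistent vector with output $u$ play the role of $w$. This gives
$$|A\setminus(Z\cup Y)|\le(\rho-1)|Y\setminus A|+(\rho-1)|A\cap Z|.$$
Therefore $|A\setminus Z|\le\rho|Y|+(\rho-1)|A\cap Z|$. Add $(\rho-1)|A\setminus Z|$ to both sides and divide by $\rho$.

If $Y_x(\emptyset)=\emptyset$, then all candidates agree on $N$. Consistent vectors differ only on $N$, so all candidates are equal by Lemma 3.1. ∎

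**Lemma 3.6.** *Suppose that $\Delta\cap N=\emptyset$. After $\rho$ further rounds, not necessarily consecutive, that each query a set $Z$ with $Y_x(Z)=\emptyset$, we have $Y_x(\emptyset)=\emptyset$.*

*Proof.* Otherwise some candidate other than $z$ remains. Move from $w$ to a consistent vector with that output, one coordinate at a time, and let $u$ be the first output different from $z$. Then $\operatorname{dist}(u,z)\le\rho$. By Lemma 3.1, $u\triangle z$ contains an element that is still in $N$.

At the start of each of the $\rho$ rounds, $u$ was a candidate and $(u\triangle x)\cap N=(u\triangle z)\cap N$ was non-empty. By Lemma 3.5, the round queried an element of this set. Hence $\operatorname{dist}(u,z)\ge\rho+1$, a contradiction. ∎

## 4 A Single Problem

In this section, $Q$ is an optimal query set and $x=f(v)$ for an arbitrary vector $v$. The reference $x$ is chosen once, so $\Delta$ never changes.

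### 4.1 The Optimal Multiplicative Factor

The algorithm keeps a queue $Z$, which is initially empty.

> **Algorithm 1.** Repeat the following steps.
> 1. While $|Z|<k$, compute $Y_x(Z)$. If it is empty, leave this loop. Otherwise append it to $Z$.
> 2. If $Z$ is empty, output any candidate and stop.
> 3. Query the first $\min\{k,|Z|\}$ elements of $Z$ in one round, and remove them from $Z$.

The output is correct by Lemma 3.5, and $f$ is evaluated $O(|E|)$ times. Whenever a layer $Y_x(Z)$ is computed we have $|Z|<k$, so all of that $Z$ is queried in the current round. A round is **short** if it makes fewer than $k$ queries.

For a given round, let $h$ be the value of $|Q\cap\Delta\cap Z|$ at its last layer computation, or $0$ if there is none. Let $\delta$ be the number of elements of $\Delta$ that have never been appended by the end of the round. By (1), every layer computed in the round, including an empty one, satisfies
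$$\operatorname{ex}(Y)+\delta\le(\rho-1)h.\tag{2}$$
We call the round **critical** if $h\ge1$ and $\delta\le(\rho-1)h$.

**Lemma 4.1.** *Let $h_1,\dots,h_B$ be the values of $h$ in the critical rounds. Then $B\le2\rho\ln k+2\rho+2$ and $\sum_i h_i\le2\rho k$.*

*Proof.* The elements counted by $h_j$ are queried in the $j$-th critical round, so different rounds count different elements. A layer is computed in critical round $i+1$. Thus everything appended by the end of critical round $i$ has been queried by the end of critical round $i+1$. It follows that $\sum_{j\ge i+2}h_j$ is at most the value of $\delta$ in critical round $i$, which is at most $(\rho-1)h_i$.

Let $S_i=h_i+h_{i+2}+h_{i+4}+\cdots$. We have shown that $S_i\le\rho h_i\le\rho k$, which gives $\sum_i h_i\le2\rho k$. Moreover, for $i\le B$,
$$S_{i+2}\le\min\{(1-1/\rho)S_i,\ S_i-1\}.$$
In each parity class, $S_i$ is at most $\rho$ after $\lceil\rho\ln k\rceil$ steps, and is zero after $\rho$ more. ∎

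**Theorem 4.2.** *For every monotone rule of sensitivity $\rho$, Algorithm 1 satisfies*
$$\mathrm{ALG}_k\le\rho\cdot\mathrm{opt}_k+4\rho\ln k+2\rho^2+3\rho+5.$$
*For $k=1$, it makes at most $\rho\cdot\mathrm{opt}_1$ queries.*

*Proof.* The appended layers are disjoint. By Lemma 3.2, the number of queries is at most
$$|\Delta|+\rho|Q\setminus\Delta|+\sum_Y\operatorname{ex}(Y)\le\rho\cdot\mathrm{opt}_1+\sum_Y\operatorname{ex}(Y).$$
By (2), layers of positive excess occur only in critical rounds. For $k=1$ there are no critical rounds, which proves the second claim.

In a critical round, the last appended layer has excess at most $(\rho-1)h$, and the earlier ones have fewer than $k$ elements in total. By Lemma 4.1, the total excess is at most $kB+2\rho(\rho-1)k$. So at most $\rho\cdot\mathrm{opt}_k+B+2\rho(\rho-1)$ rounds make $k$ queries.

A short round ends with an empty layer and empties the queue. If it is not critical, then (2) gives $h=\delta=0$, so $\Delta\cap N=\emptyset$ afterwards. By Lemma 3.6, at most $\rho$ short rounds can follow it. Hence there are at most $B+1+\rho$ short rounds. Adding the two counts and using Lemma 4.1 gives the bound. ∎

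### 4.2 A Ratio Linear in the Sensitivity

The term $\rho^2$ arises because Algorithm 1 commits to a whole layer, however large it is. We can avoid this, at the cost of a constant factor, by paying for elements gradually.

We describe the procedure in the generality needed in Section 5. Let $E$ be partitioned into **groups**, where one query reveals a whole group. Each group has a **charge** in $[0,1]$, which starts at $0$ and is kept between rounds. A round uses one or two references.

> **Algorithm 2 (one round).** Start with $Z=\emptyset$ and repeat the following steps.
> 1. Compute the layer after $Z$ of each reference. If all layers are empty, end the round and call it **short**.
> 2. Each non-empty layer distributes charge at rate $1$, equally among its elements. Each element passes its share to its group.
> 3. Continue until a group that meets a layer has charge $1$, which may happen at once. Select this group and add its non-trivial elements to $Z$.
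>
> The round also ends as soon as it has distributed $k$ units of charge or selected $k$ groups. When it ends, query the selected groups.

We count a round even if it selects nothing.

**Lemma 4.3.** *If $\Gamma$ is the total charge over all rounds, then at most $2\Gamma/k$ rounds are not short.*

*Proof.* At most $\Gamma/k$ rounds distribute $k$ units. A selected group has charge $1$ and is selected only once, so at most $\Gamma/k$ rounds select $k$ groups. ∎

**Theorem 4.4.** *Run Algorithm 2 with singleton groups and the single reference $x$ until $Y_x(\emptyset)=\emptyset$. The resulting algorithm is $\rho(6+3\ln k)$-round-competitive.*

*Proof.* If $\mathrm{opt}_1=0$, it stops at once, so assume $\mathrm{opt}_1\ge1$. Consider a round that starts with $|\Delta\cap N|=s$ and queries $g$ of these elements. Put $\theta=\min\{1,\rho g/s\}$, or $\theta=0$ if $s=0$.

For a layer $Y$ of this round, let $t=|Y\cap\Delta|\le s$. Inequality (1) gives
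$$\operatorname{ex}(Y)\le t-s+\rho g.\tag{3}$$
We claim that $\operatorname{ex}(Y)\le\theta|Y|$. This is clear if $s=0$ or $\theta=1$. Otherwise the right side of (3) equals $t-(1-\theta)s\le\theta t$.

Let $\Theta$ be the sum of $\theta$ over all rounds. We have $\theta\le\sum_{i=s-g+1}^{s}\min\{1,\rho/i\}$ and $|\Delta|\le\rho\cdot\mathrm{opt}_1$. Hence
$$\Theta\le\rho(1+\ln\mathrm{opt}_1)\le\rho(\mathrm{opt}_k+\ln k).$$

The charge on $\Delta$ is at most $\rho|Q\cap\Delta|$, by Lemma 3.2. By the claim, the charge outside $\Delta$ exceeds $\rho$ times the charge on $Q\setminus\Delta$ by at most $k\Theta$. Thus $\Gamma\le\rho\cdot\mathrm{opt}_1+k\Theta$.

In a short round with $s>0$, applying (3) to the empty layer gives $\theta=1$. At most $\rho$ short rounds have $s=0$, by Lemma 3.6. Lemma 4.3 now yields
$$\mathrm{ALG}_k\le2\rho\cdot\mathrm{opt}_k+3\Theta+\rho\le5\rho\cdot\mathrm{opt}_k+3\rho\ln k+\rho.\qquad∎$$

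## 5 Overlapping Problems

Suppose that we must evaluate monotone rules $f_1,\dots,f_m$ on overlapping subsets of one ground set. Give each rule private copies of its elements, and let $f$ output the disjoint union of their outputs. Then $f$ is monotone, and its sensitivity is the largest sensitivity of any $f_j$. The copies of an element form a group. A union of groups is feasible for $f$ exactly when the corresponding queries are feasible for every $f_j$.

It therefore suffices to treat one rule with group queries. In this section, $\mathrm{opt}_1$ counts groups, and $Q$ is the union of an optimal set of groups. Let $D\ge1$ be an upper bound on the distance between any two outputs of $f$.

The analysis of Section 4 does not carry over, because $Q\cap\Delta$ may lie in one group while the rest of $\Delta$ is spread over many. We therefore replace the reference occasionally, and use a second reference in between.

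> **Algorithm 3.** Start with an arbitrary output $x$ of $f$, and repeat the following steps.
> 1. Let $x'=f(p(x,N))$ and $\sigma=|Y_{x'}(\emptyset)|$. If $\sigma=0$, output $x'$ and stop.
> 2. In the first iteration, and whenever $\sigma\le\sigma_0/2$, start a new **phase** by setting $x=x'$ and $\sigma_0=\sigma$.
> 3. Perform a round of Algorithm 2 with the references $x$ and $x'$.

By monotonicity, $x'=f(p(x,N))$ still holds after Step 2. The output is correct by Lemma 3.5.

**Theorem 5.1.** *For a monotone rule of sensitivity $\rho$ with group queries, Algorithm 3 uses $O\bigl(\rho^5\cdot\mathrm{opt}_k+\rho\lg(2\rho)\lg(2D)\bigr)$ rounds.*

*Proof.* There are at most $1+\lg D$ phases. Fix one, and define $\Delta$ with respect to its reference $x$. We track two quantities that never increase during the phase:
$$a=|Q\cap\Delta\cap N|,\qquad r=\max_{u\text{ a candidate}}|(u\triangle z)\cap N|.$$
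At the start of each round of the phase,
$$a\le|\Delta\cap N|\le\rho\sigma_0,\qquad \sigma_0/4<r\le2\rho\sigma_0,\qquad\operatorname{dist}(x',z)\le\rho a.\tag{4}$$
The upper bounds involving $\sigma_0$ follow from Lemma 3.5 at the start of the phase. The lower bound on $r$ holds because two candidates differ on $\sigma>\sigma_0/2$ elements of $N$. The last bound is Lemma 3.4 with $Z=N$.

Call a round **efficient** if, every time its layers are computed, one of them is a non-empty set $Y$ with $|Y|\le66\rho^5|Q\cap Y|$. We show that every other round reduces $a$ or $r$ substantially.

*Case 1: $a\ge\sigma_0/(32\rho^3)$ at the start of the round.* Suppose that the round reduces $a$ by less than $a/(4\rho)$. Consider any of its layers $Y=Y_x(Z)$, and put $q'=|Q\cap Y|$. In Lemma 3.4 we have $h<a/(4\rho)$.

Each element counted by $a$ lies in $Z$, in $Y$, or in neither. Bounding the last kind by (1) gives $a\le\rho(q'+h)$, and so $q'\ge a/(2\rho)>h$. By (1) and (4),
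$$|Y|\le|\Delta\cap N|+\rho q'+\rho h\le32\rho^4a+2\rho q'\le66\rho^5q'.$$
So the round is efficient. An inefficient round in this case therefore multiplies $a$ by at most $1-1/(4\rho)$. By (4), the phase has at most $1+4\rho\ln(32\rho^4)$ such rounds.

*Case 2: $a<\sigma_0/(32\rho^3)$ at the start of the round.* Apply (1) to the reference $x'$, which has at most $\rho a$ errors. Each layer $Y'=Y_{x'}(Z)$ satisfies
$$|Y'|\le\rho|Q\cap Y'|+\rho^2a.$$
If all these layers have more than $2\rho^2a$ elements, then $|Y'|\le2\rho|Q\cap Y'|$ for each, and the round is efficient.

Otherwise $|Y_{x'}(Z)|\le2\rho^2a$ for some $Z$ that is queried in this round. By Lemma 3.5 and (4), every candidate $u$ satisfies
$$
\begin{aligned}
|(u\triangle z)\cap(N\setminus Z)|&\le\rho a+2\rho^2a+(1-1/\rho)(r+\rho a)\\
&\le(1-1/\rho)r+4\rho^2a\\
&\le\bigl(1-1/(2\rho)\bigr)r.
\end{aligned}
$$
The last step uses $4\rho^2a<\sigma_0/(8\rho)<r/(2\rho)$. By (4), the phase has at most $1+2\rho\ln(8\rho)$ inefficient rounds in this case.

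In total there are $P=O(\rho\lg(2\rho)\lg(2D))$ inefficient rounds. An efficient round is not short, and it gives at least a $1/(132\rho^5)$ fraction of its charge to the groups in $Q$. These groups receive at most $\mathrm{opt}_1$ charge altogether. Hence $\Gamma\le132\rho^5\mathrm{opt}_1+kP$, and Lemma 4.3 gives $\mathrm{ALG}_k\le264\rho^5\mathrm{opt}_k+3P$. ∎

**Corollary 5.2.** *Let $S_1,\dots,S_m$ be possibly overlapping sets of elements with open or trivial intervals.*

1. *A minimum element of every set can be identified in $O(\mathrm{opt}_k+\lg(2m))$ rounds.*
2. *Given ranks $i_1,\dots,i_m$, the $i_j$-th smallest value of every $S_j$, and all elements of $S_j$ with that value, can be found in $O\bigl(\mathrm{opt}_k+\lg(2\sum_j i_j)\bigr)$ rounds.*

*In each part, $\mathrm{opt}_k$ refers to the task in that part.*

*Proof.* In the first part, $\rho\le2$ and we can take $D=2m$.

For the second part, let $v_j^*$ be the desired value in $S_j$. Every feasible query set contains all non-trivial elements of $S_j$ whose intervals contain $v_j^*$, since otherwise we could not tell whether they have that value. Once these are queried, every other non-trivial interval in $S_j$ lies on one side of $v_j^*$.

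These queries thus determine the set of the $i_j$ smallest elements and the set of the $i_j-1$ smallest elements, with ties broken by index. Apply Theorem 5.1 to these $2m$ rules, with $\rho\le2$ and $D=4\sum_j i_j$. This identifies an element of value $v_j^*$ in each set. Query these elements, and then the remaining elements of each $S_j$ whose intervals contain $v_j^*$. All these queries belong to every feasible query set, so they take at most $\mathrm{opt}_k+1$ further rounds. ∎

## 6 Lower Bounds

We first show that the factor $\rho$ in Theorem 4.2 is correct for every family of feasible sets.

**Theorem 6.1.** *Let $\mathcal X$ be any family, and let $c,k\ge1$ be integers. For every algorithm, there is an instance consisting of $ck$ disjoint copies of $\mathcal X$, with open or trivial intervals, on which $\mathrm{opt}_k=c$ and $\mathrm{ALG}_k\ge\rho(\mathcal X)\cdot c$.*

*Proof.* Write $\rho=\rho(\mathcal X)$. Choose adjacent $x,y\in\mathcal X$ with $|x\triangle y|=\rho$, and weights $v$ for which they are the only optima. In each copy, give $e\in x\setminus y$ the weight $v_e+t_e$ and $e\in y\setminus x$ the weight $v_e-t_e$, where $t_e\in(-\rho\gamma,\gamma)$ is unknown. All other elements are trivial. For small $\gamma>0$, only $x$ and $y$ can be optimal, and the sign of $\sum_e t_e$ decides between them.

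In each copy, answer the first $\rho-1$ queries with $t_e=\gamma/2$. Both signs remain possible. Answer the last query with $t_e=-(\rho-\frac12)\gamma$. This answer alone proves that the sum is negative. So the algorithm makes $\rho ck$ queries, while $\mathrm{opt}_1=ck$. ∎

The next construction has many independent parts and repeatedly discards those on which the algorithm has worked most, as in [7]. In addition, it hides the outcome of that work at the end of a pointer chain. This stretches each of these stages over $\Omega(\rho)$ rounds.

**Theorem 6.2.** *For every constant $C\ge1$ there is a constant $c$ such that the following holds for all $\rho\ge2$ and $k\ge\rho^c$. For every algorithm, there are shortest path instances with open intervals and sensitivity at most $\rho$ on which, respectively,*

1. *$\mathrm{ALG}_k\ge C\rho\cdot\mathrm{opt}_k+\Omega(\rho\lg k/\lg\rho)$;*
2. *$\mathrm{opt}_k\le3$ and $\mathrm{ALG}_k=\Omega(\rho\lg k/\lg(\rho\lg k))$.*

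*Proof.* For an integer $\lambda\ge2$, chosen at the end, put
$$d=\lfloor\rho/2\rfloor,\quad b=\lfloor k^{1/4}\rfloor+1,\quad T=\lceil d/5\rceil,\quad R=\lfloor\log_\lambda\sqrt k\rfloor,\quad M=kRT+2.$$

*The graph.* A **section** consists of $M$ complete $b$-ary trees of depth $d$, numbered $1,\dots,M$ and directed away from their roots. All roots are merged into one source, and all leaves into one sink. The graph consists of $\lambda^R$ sections in series. Changing one weight affects the chosen path in only one section, so the sensitivity is at most $2d\le\rho$.

The root edges of tree $j$ have interval $(j,M+3)$, and all other edges have interval $(0,M+3)$. An edge is **high** if its weight is $M+2$, and **low** if its weight is its left endpoint plus $1/(2d)$.

*Answers within a tree.* The adversary maintains a **marked path** from the root of each tree, initially empty. It also designates, over time, one **winner** tree in each section. Unmarked edges are high. Marked edges are low, except that a marked edge on the last level is low only in a winner.

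A tree is **asleep** until $b$ of its edges have been queried, and **awake** afterwards. In an awake tree, the marked path will either reach a leaf or end at a node with no queried edge below it. The adversary restores this invariant after seeing the queries of a round and before answering them, as follows.

* If the tree has just woken, some root edge has no query from an earlier round on or below it. Mark this edge.
* While the invariant fails, extend the path by a child edge with the fewest queries on or below it.

The second step is repeated at most four times, because $b^4>k$. So a marked path grows by at most five edges per round. None of these edges was queried in an earlier round, so the answers remain consistent.

*Choice of winners.* Initially all sections are open. For $j=0,\dots,R-1$, **checkpoint** $j$ is the moment when the queries of round $jT+1$ have been posed, before any paths are extended. These queries already count towards waking trees. At a checkpoint, the adversary keeps a $1/\lambda$ fraction of the open sections, choosing those in which the fewest trees have woken since the previous checkpoint (or since the start). It closes the others. Checkpoint $R$ is the end of round $RT$, and there it closes the last open section.

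The winner of a section closed at checkpoint $j$ is its first tree that was asleep at checkpoint $j-1$, or tree $1$ if $j=0$. The marked path of this tree has at most $5(T-1)<d$ edges, so its last edge can still be made low. After checkpoint $R$, extend all marked paths to leaves through unqueried edges. This fixes all weights.

*Rounds used by the algorithm.* After $RT$ rounds, the last section still has two trees without any query, and all its answered last-level edges are high. Make either of these two trees entirely low, and all other unqueried edges high. This is consistent with the answers, and forces every shortest path through the chosen tree. So the instance is not solved, and $\mathrm{ALG}_k>RT$.

*The optimum.* Consider a section with winner $j^*$. In each of the trees $1,\dots,j^*$, query the $db$ edges that leave the non-leaf nodes of its marked path. The marked path of the winner then has known length $j^*+\frac12$. Every other path through these trees contains a queried high edge, and paths through later trees are longer than $j^*+1$. So $db\,j^*$ queries solve the section.

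Every tree before a winner was awake at the last checkpoint where its section was kept. At most $kRT/b$ trees wake in the first $RT$ rounds. Of those that wake in the period leading up to a checkpoint, at most a $1/\lambda$ fraction lie in the sections kept there. So the sum of $j^*-1$ over all sections is at most $kRT/(b\lambda)$. For $c\ge4$ we have $db\lambda^R\le k$, and therefore
$$\mathrm{opt}_1\le k+\frac{dkRT}{\lambda},\qquad\mathrm{opt}_k\le2+\frac{dRT}{\lambda}.$$

*Choice of $\lambda$.* Note that $T\ge\rho/15$. For the first claim, take $\lambda=\lceil C\rceil\rho^2$. Then $C\rho\cdot\mathrm{opt}_k\le2C\rho+RT/2$. For large $c$ we have $R\ge120C$, so
$$\mathrm{ALG}_k-C\rho\cdot\mathrm{opt}_k\ge RT/4=\Omega(\rho\lg k/\lg\rho).$$
For the second claim, take $\lambda=\lceil\rho^2\lg k\rceil$. Then $dRT\le\lambda$, so $\mathrm{opt}_k\le3$. For large $c$ we have $R\ge1$, and hence $RT=\Omega(\rho\lg k/\lg(\rho\lg k))$. ∎

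For every fixed $\rho\ge2$, the bound $\rho\cdot\mathrm{opt}_k+O(\lg k)$ is thus tight in both terms. For $\rho=2$, the sections are bundles of parallel edges, so Theorem 6.2 also applies to spanning trees.

## 7 Final Remarks

A linear 0/1 optimization problem whose optimal query-competitive ratio is $\rho$ can be solved with $k$ parallel queries at the same ratio, up to an additive term that depends only on $\rho$ and $k$. The upper bounds use only monotonicity and sensitivity.

Some gaps remain. Our bounds on the round-competitive ratio differ by a factor $O(\lg(\rho\lg k))$. We do not know whether the term $\rho^2$ in Theorem 4.2 can be removed while keeping the factor $\rho$ exactly. For overlapping problems we obtain the factor $O(\rho^5)$, whereas the lower bound is only $\rho$. Our lower bounds also leave open how much randomization can help. Finally, it would be interesting to find a similar theorem for geometric problems, where a query reveals a point and the domain of an element has no natural order.
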